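\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\diam}{diam}
\newcommand{\aB}{\mathcal{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\rb}{\tilde\beta}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Optimal stability constants for persistent homology]
{Optimal stability constants for persistent homology on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg, Gal, Mandell, and Pancia proved that the distribution of degree $k$
barcodes of $n$-point samples is an $n$-Lipschitz invariant of a metric
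measure space. We show that the optimal constant is $\max\{2,nq\}$ for an
extremal probability $q$. It equals $2$ when $n=2k+2$ and, for large $k$,
when $2k+2\le n\le 2.54k$. For every $k\geq1$ it is strictly less than $n$,
and it is $n-\exp(-n^{1+o(1)})$ when $n\geq 8k$. We also give the optimal
constant for each $\ell^p$ metric on barcodes.
\end{abstract}

\maketitle

\section{Introduction}

The persistent homology of a point cloud can be changed drastically by a
handful of outliers. One remedy is to compute barcodes of many small random
samples and to study their distribution. For a metric measure space $X$, let
$\Phi^n_k(X)$ denote the law of the degree $k$ Vietoris--Rips barcode
$\PH_k(x_1,\dots,x_n)$ of $n$ independent random points of $X$. The basis for
statistical work with this invariant is the stability theorem of Blumberg,
Gal, Mandell, and Pancia \cite[Theorem 1.2]{BGMP}: for compact $X$ and $Y$,
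\begin{equation}\label{eq:old}
d_{Pr}(\Phi^n_k(X),\Phi^n_k(Y))\le n\,d_{GPr}(X,Y).
\end{equation}
Here $d_{GPr}$ is the Gromov--Prohorov metric, and $d_{Pr}$ is the Prohorov
metric associated to the bottleneck distance.

The factor $n$ comes from the probability $1-(1-\epsilon)^n$ that a sample
meets a set of mass $\epsilon$. The authors of \cite[\S5]{BGMP} observe that
it is tight for $k=0$. They suggest that it may be tight for $k>0$ as well,
and leave this open. We show that it is never tight for $k>0$, and we identify
the constant that replaces it.

The answer involves two extremal quantities. Fewer than $2k+2$ points always
have empty barcode in degree $k$, so we assume $n\geq 2k+2$ throughout.

\begin{defn}\label{defn:q}
Let $N^n_k$ be the largest number of bars in the degree $k$ barcode of a
metric space with at most $n$ points. Let
\[
q^n_k=\sup\Pr\bigl(\PH_k(y,x_1,\dots,x_{n-1})\neq\emptyset\bigr),
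\]
where the supremum is over finite metric measure spaces $X$ and points
$y\in X$ (possibly of mass zero), and the $x_i$ are independent random points
of $X$.
\end{defn}

For $1\le p\le\infty$, write $d_{Pr,p}$ for the Prohorov metric associated to
the $\ell^p$ metric on barcodes, so that $d_{Pr,\infty}=d_{Pr}$. Let
$L^n_{k,p}$ be the Lipschitz constant of $\Phi^n_k$ with respect to $d_{GPr}$
and $d_{Pr,p}$, and put $L^n_k=L^n_{k,\infty}$. Our main theorem, proved in
Section~\ref{sec:main}, needs no compactness hypothesis.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be metric measure spaces and let $\epsilon=d_{GPr}(X,Y)$. Then
\[
d_{Pr,p}(\Phi^n_k(X),\Phi^n_k(Y))\le
\max\bigl\{2(N^n_k)^{1/p}\epsilon,\ q^n_k\,(1-(1-\epsilon)^n)\bigr\}.
\]
The resulting Lipschitz constant is optimal, even among finite spaces:
\[
L^n_{k,p}=\max\{2(N^n_k)^{1/p},\,nq^n_k\},\qquad L^n_k=\max\{2,\,nq^n_k\}.
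\]
\end{thm}

Since $q^n_0=1$, we recover $L^n_0=n$. Most of our work goes into estimating
$q^n_k$ for $k\geq1$. For small samples the dependence on $n$ disappears.

\begin{thm}\label{thm:small}
For every $k\geq0$ and every $p$, we have $L^{2k+2}_{k,p}=2$. For all
sufficiently large $k$, we have $L^n_k=2$ whenever $2k+2\le n\le 2.54k$.
\end{thm}

For larger samples the constant comes very close to $n$ without reaching it.

\begin{thm}\label{thm:large}
There are absolute constants $C,c,n_0>0$ such that the following hold for all
$k\geq1$.
\begin{enumerate}
\item For every $n\geq 2k+2$, we have $q^n_k\le1-\exp(-Cn\log^3n)$.
\item If $n\geq\max\{8k,n_0\}$, then $q^n_k\geq1-\exp(-cn/\log^2(k+2))$.
\end{enumerate}
Consequently $L^n_k<n$ whenever $k\geq 1$, and as $n\to\infty$,
\[
L^n_k=n-\exp(-n^{1+o(1)})\qquad\text{uniformly for }1\le k\le n/8 .
\]
\end{thm}

The obstruction to tightness is a Ramsey theorem for persistent homology.

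\begin{thm}\label{thm:ramsey}
There is an absolute constant $C$ with the following property. Let $n\geq4$,
and let $y$ be a point of a finite pseudometric space with at least
$\exp(C\log^3n)$ points. Then $y$ lies in an $n$-point subset whose barcodes
are empty in every positive degree.
\end{thm}

These results also show which of the finer metrics on barcodes admit a bound
like \eqref{eq:old}. Complete $(k+1)$-partite graphs and a count of
$k$-simplices give
\[
(\lfloor n/(k+1)\rfloor-1)^{k+1}\le N^n_k\le\binom{n}{k+1},
\]
so Theorems~\ref{thm:main} and~\ref{thm:large} have the following consequence.

\begin{cor}
For fixed $k$ and $p$, the constant $L^n_{k,p}$ has order
$n^{\max\{1,(k+1)/p\}}$. If $p>k+1$, then $L^n_{k,p}=L^n_k\le n$ for all large
$n$.
\end{cor}

We do not have a closed form for $q^n_k$ in general. In particular, we do not
locate the transition from $L^n_k=2$ to $L^n_k\sim n$ within the range
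$2.54k<n<8k$, and we do not know the correct logarithmic factors in
Theorem~\ref{thm:large}.

\subsection*{Related work}
Chazal, Fasy, Lecci, Michel, Rinaldo, and Wasserman \cite{CFL} prove a
Wasserstein analogue of \eqref{eq:old} for average landscapes, again with a
constant that grows with $n$. G\'omez and M\'emoli \cite{GM} prove
Gromov--Wasserstein stability for $\Phi^n_k$ and single out the ``principal''
case $n=2k+2$, in which barcodes are cheap to compute. Bleher, G\'omez,
M\'emoli, Neumann, and Ott \cite{BGMNO} give sampling guarantees for such
distributions and apply $\Phi^4_1$ to genomic data. We know of no earlier
improvement of the constant in \eqref{eq:old}. Extremal numbers of bars are
studied by Beers and Botnan \cite{BB}.

Several of our tools are borrowed. The proof of Theorem~\ref{thm:main} starts
from the coupling used in \cite{BGMP}, and Lemma~\ref{lem:metric} is the
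interpolation argument of \cite{CEM,ST}. The use of disjoint regions in
Proposition~\ref{prop:principal} is in the spirit of the bound on inducibility
by Pippenger and Golumbic \cite{PG}. Lemma~\ref{lem:betti} is a probabilistic
form of an induction of Adamaszek \cite{Ada}. Lemma~\ref{lem:wedge} is an
ordinal version of the wedge theorem in \cite{AAG}, and Lemma~\ref{lem:dense}
is a standard argument from Ramsey theory, going back to Erd\H{o}s and Hajnal
\cite{EH}.

\subsection*{Outline}
Section~\ref{sec:background} fixes conventions and collects elementary facts.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:small} proves Theorem~\ref{thm:small}. In
Section~\ref{sec:ramsey} we prove Theorem~\ref{thm:ramsey} and the first part
of Theorem~\ref{thm:large}. Section~\ref{sec:tree} constructs the spaces
needed for the second part.

\section{Background}\label{sec:background}

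\subsection{Flag complexes}
Homology is reduced, with coefficients in a fixed field. The flag complex of a
graph $G$ has the cliques of $G$ as its simplices. We write $\rb_k(G)$ for its
Betti numbers, with $\rb_{-1}=1$ for the empty graph, and $|G|$ for the number
of vertices. The homology of a join is
\begin{equation}\label{eq:join}
\tilde H_{m-1}(K*K')=\bigoplus_{i+j=m}\tilde H_{i-1}(K)\otimes\tilde H_{j-1}(K').
\end{equation}
The next lemma is well known \cite{Ada,Kahle}.

\begin{lem}\label{lem:link}
Let $v$ be a vertex of $G$ with non-neighbors $u_1,\dots,u_d\neq v$. Let $G_i$
be induced on the neighbors of $u_i$ other than $u_1,\dots,u_{i-1}$. Then
\[
\rb_k(G)\le\sum_{i=1}^d\rb_{k-1}(G_i).
\]
If $\rb_k(G)\neq0$, then $|G|\geq2k+2$. In the case of equality, the non-edges
of $G$ form a perfect matching.
\end{lem}

\begin{proof}
Delete $u_1,\dots,u_d$ in turn. The link of $u_i$ when it is deleted is the
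flag complex of $G_i$, and what remains at the end is a cone. The
Mayer--Vietoris sequence gives the inequality. Since $G_i$ omits $u_i$ and
$v$, the bound on $|G|$ follows by induction. In the case of equality, every
$v$ has a non-neighbor $u$ whose only non-neighbor is $v$. Applying this to
$u$ shows that $u$ is the only non-neighbor of $v$.
\end{proof}

\subsection{Barcodes}
For a finite pseudometric space, $\VR_r$ is the flag complex of the graph of
pairs at distance at most $r$, and $\PH_k$ is the degree $k$ barcode of this
filtration. Repeating a point does not change the barcode. In a partial
matching of two barcodes, a matched pair of bars costs the $\ell^\infty$
distance between their endpoints, and an unmatched bar costs half its length.
The metric $d_{\aB,p}$ is the least $\ell^p$ norm of the list of costs.

\begin{lem}\label{lem:metric}
If $d$ and $d'$ are pseudometrics on $\{1,\dots,n\}$, then
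\[
d_{\aB,p}(\PH_k(d),\PH_k(d'))\le(N^n_k)^{1/p}\,\|d-d'\|_\infty .
\]
\end{lem}

\begin{proof}
Put $d_s=(1-s)d+sd'$. Divide $[0,1]$ into finitely many closed intervals so
that the weak ordering of the numbers $d_s(i,j)$ is constant in the interior
of each. In such an interior the sequence of complexes is fixed. The barcode
therefore consists of at most $N^n_k$ bars $[d_s(e),d_s(f))$, for a fixed list
of index pairs $e,f$. The same list gives the barcode at the ends of the
interval, once empty bars are discarded. Each endpoint moves with speed at
most $\|d-d'\|_\infty$. Now sum over the intervals.
\end{proof}

If the filtration is indexed by half the diameter instead, all barcode
distances are halved, and the factor $2$ in Theorem~\ref{thm:main}
becomes~$1$.

\subsection{Metric measure spaces and sampling}
A metric measure space is a complete separable metric space with a Borel
probability measure. The Prohorov distance between $\mu$ and $\nu$ is the
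infimum of the $\epsilon$ such that $\mu(A)\le\nu(A^\epsilon)+\epsilon$ for
all closed $A$, where $A^\epsilon$ is the closed $\epsilon$-neighborhood. The
distance $d_{GPr}(X,Y)$ is the infimum of the Prohorov distance over isometric
embeddings in a common complete separable space \cite{GPW}. By Strassen's
theorem \cite{Str}, if $d_{GPr}(X,Y)<\epsilon$, then there are such embeddings
and a coupling $(x,x')$ of the two measures with
$\Pr(d(x,x')\geq\epsilon)\le\epsilon$.

We use two sampling devices. The first is \emph{conditioning on the minimum}.
Suppose that i.i.d.\ variables are ranked by a measurable ordering in which
ties have probability zero. Given the index and value of the least one, the
others are again i.i.d., with the original law conditioned to lie above that
value. Ties can always be removed by attaching independent uniform labels.

The second is Poissonization. Give the vertices of a finite graph $G$ weights
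$\lambda(v)\geq0$ with sum $|\lambda|$. Let each vertex be \emph{present}
independently with probability $1-e^{-\lambda(v)}$, and let $G_\lambda$ be the
graph induced on the present vertices. Equivalently, draw a Poisson number of
points, with mean $|\lambda|$, from $\lambda/|\lambda|$. Since
$m!\le e\sqrt m\,(m/e)^m$, a Poisson variable with mean $z$ takes the value
$m\geq1$ with probability at least
\begin{equation}\label{eq:poisson}
\frac{e^{m-z}(z/m)^m}{e\sqrt m}.
\end{equation}

\section{The optimal stability theorem}\label{sec:main}

In this section we abbreviate $q=q^n_k$, $N=N^n_k$, and $\Phi=\Phi^n_k$.

The probability in Definition~\ref{defn:q} is at most $q$ for infinite spaces
too. To see this, choose measurable maps $X\to X$ with finite image that fix
$y$ and converge pointwise to the identity. By Lemma~\ref{lem:metric}, having
a nonempty barcode is an open condition, so Fatou's lemma applies.

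The following lemma measures the effect of moving a small amount of mass
arbitrarily far.

\begin{lem}\label{lem:tv}
Suppose that probability measures $\mu,\mu'$ on a complete separable metric
space have a coupling $(x,x')$ with $\Pr(x\neq x')\le\epsilon\le1$. Then for
every Borel set $A$ of barcodes,
\[
|\Phi(\mu)(A)-\Phi(\mu')(A)|\le q\,(1-(1-\epsilon)^n).
\]
\end{lem}

\begin{proof}
Take $n$ independent copies $(x_i,x_i')$ of the coupling, and let $B,B'$ be
the barcodes of the two samples. Let $E$ be the event that $x_i\ne x_i'$ for
some $i$. Give the $i$th pair a label, uniform in $[0,1]$ if $x_i\neq x_i'$
and uniform in $[1,2]$ otherwise. Condition on the index, value, and label of
the pair with the least label. This determines whether $E$ occurs. It also
fixes one point of each sample and leaves the other $n-1$ points i.i.d. Hence
\[
\Pr(E,\ B\neq\emptyset)\le q\Pr(E),\qquad \Pr(E,\ B'\neq\emptyset)\le q\Pr(E).
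\]
Replacing $A$ by its complement, we may assume that it does not contain the
empty barcode. Since $B=B'$ outside $E$, the difference to be bounded is
$\Pr(E,\,B\in A)-\Pr(E,\,B'\in A)$. Both terms lie in $[0,q\Pr(E)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is trivial if $d_{GPr}(X,Y)=1$. Otherwise, by continuity, it
suffices to prove it for any $\epsilon$ with $d_{GPr}(X,Y)<\epsilon\le1$.
Take a coupling $(x,x')$ from Strassen's theorem. Put $x''=x'$ if
$d(x,x')<\epsilon$, and $x''=x$ otherwise, and let $\mu''$ be the law of
$x''$. We always have $d(x,x'')<\epsilon$, so the distance matrices of coupled
samples differ by at most $2\epsilon$. Also $\Pr(x''\neq x')\le\epsilon$.
With $\eta=2N^{1/p}\epsilon$, Lemmas~\ref{lem:metric} and~\ref{lem:tv} give
\[
\Phi(X)(A)\le\Phi(\mu'')(A^\eta)\le\Phi(Y)(A^\eta)+q\,(1-(1-\epsilon)^n).
\]
This proves the inequality, and hence $L^n_{k,p}\le\max\{2N^{1/p},nq\}$.

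Next we show that $L^n_{k,p}\geq2N^{1/p}$. Let $X$ have at most $n$ points,
the uniform measure, and a barcode $B$ with $N$ bars. Form $Y$ by adding
$2\epsilon$ to every nonzero distance. Placing $x\in X$ at distance
$d(x,x')+\epsilon$ from the copy of $x'$ in $Y$ shows that
$d_{GPr}(X,Y)\le\epsilon$. For small $\epsilon$, each bar of $B$ has length at
least $4\epsilon$, and its right endpoint differs by at least $2\epsilon$ from
every distance in $Y$. So $B$ is at distance at least $2N^{1/p}\epsilon$ from
the support of $\Phi(Y)$. Since $\Phi(X)$ has an atom at $B$, we get
$d_{Pr,p}(\Phi(X),\Phi(Y))\geq2N^{1/p}\epsilon$ for small $\epsilon$.

It remains to show that $L^n_{k,p}\geq nq$. For $k=0$, compare a single point
with two points at distance $2$ of masses $1-\epsilon$ and $\epsilon$, and let
$\epsilon\to0$. For $k\geq1$, take a finite space $(X,\mu)$ and a point $y$
for which the probability in Definition~\ref{defn:q} is $q'>0$. Rescale so
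that distinct distances differ by at least $2$. Add $T=\diam X$ to every
nonzero distance, and adjoin a point $o$ at distance $T$ from all others. All
nonzero distances now lie in $[T,2T]$, so this is a metric space, and $q'$ is
unchanged. A subset containing $o$ has empty barcode, because its complex is
discrete for $r<T$ and a cone for $r\geq T$.

The measures
\[
\mu_0=(1-\epsilon)\mu+\epsilon\delta_o,\qquad
\mu_1=(1-\epsilon)\mu+\epsilon\delta_y
\]
are at Prohorov distance at most $\epsilon$. Expanding their $n$th powers, we
see that a nonempty barcode is more likely under $\mu_1$ than under $\mu_0$ by
at least $n\epsilon(1-\epsilon)^{n-1}q'$. Every nonempty barcode that occurs
is at distance at least $1$ from the empty one. Therefore
\[
d_{Pr,p}(\Phi(\mu_0),\Phi(\mu_1))\geq n\epsilon(1-\epsilon)^{n-1}q'.
\]
Let $\epsilon\to0$ and then $q'\to q$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:tv} also sharpens the robustness estimate of \cite{BGMP}. If
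$X\subset X'$ are finite spaces with uniform measures and $|X'|/|X|<1+r$, then
the bound $nr/(1+r)$ on the change in $\Phi$ improves to $q(1-(1+r)^{-n})$.
\end{rem}

\section{Small samples}\label{sec:small}

We now show that no metric measure space makes homology likely when $n$ is
small compared with $k$. We begin with the principal case.

\begin{prop}\label{prop:principal}
For every $k\geq0$,
\[
q^{2k+2}_k\le\frac{(k+1)!}{(k+1)^{k+1}}\le\frac1{k+1}.
\]
\end{prop}

\begin{proof}
Put $b_0=y$. For $j=1,\dots,k$, let $b_j$ be the sample point not yet chosen
that minimizes $\max_{i<j}d(b_i,\cdot)$, with ties broken by random labels. By
repeated conditioning on the minimum, the remaining $k+1$ points are i.i.d.\
given these choices. Let $f_i$ be the mass, under their common law, of
\[
F_i=\{x: d(x,b_i)>d(x,b_j)\text{ for all }j\neq i\},\qquad 0\le i\le k.
\]
These sets are disjoint, so $\sum f_i\le1$.

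Suppose that the barcode is nonempty. By Lemma~\ref{lem:link}, there is an $r$
for which the pairs at distance greater than $r$ form a perfect matching. At
step $j$, some matched pair is disjoint from $b_0,\dots,b_{j-1}$, and its
points lie within $r$ of all of them. So $b_j$ does too. Thus $b_0,\dots,b_k$
contains one point of each pair, and the partner of $b_i$ lies in $F_i$. The
conditional probability that the remaining points fall one in each $F_i$ is
$(k+1)!\prod f_i\le(k+1)!/(k+1)^{k+1}$.
\end{proof}

\begin{rem}
For four points the exact value is $q^4_1=2\sqrt3-3$. Draw an arc $u\to v$ when
$d(y,u)>\max\{d(y,v),d(u,v)\}$. If $\{y,a,b,c\}$ has nonempty barcode with
matching $ya,bc$, then the only arcs among $a,b,c$ are $a\to b$ and $a\to c$.
In a large directed graph, the proportion of triples inducing this pattern is
at most $2\sqrt3-3+o(1)$ \cite{FV,Huang}. Applying this to blow-ups gives the
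upper bound. For the lower bound, take large sets $V_1,V_2,\dots$ of masses
$(1-x)x^{j-1}$. Use distance $2$ within each set, distance $1$ between sets,
and $d(y,V_j)=2-1/(j+1)$. Two distinct points of one set and a point of a
later set give a nonempty barcode. Finite truncations therefore give
probabilities approaching $3x(1-x)^2/(1-x^3)$, which is $2\sqrt3-3$ at
$x=(\sqrt3-1)/2$.
\end{rem}

Beyond the principal case we estimate expected Betti numbers.

\begin{lem}\label{lem:betti}
For every weighted graph, $\bE\,\rb_k(G_\lambda)\le e^{2|\lambda|}(6e)^{-k-1}$.
\end{lem}

\begin{proof}
First let every vertex be present with the same probability $\pi$. Put
$a=1+2\pi$ and $t=3e\log(a)/\pi$. Let $F(G)$ be the expectation of
$\sum_{j\geq0}\rb_{j-1}t^j$ for the random induced subgraph. We claim that
$F(G)\le a^{|G|}$, which holds for the empty graph.

Choose a vertex $v$ with the least number $d$ of non-neighbors. Each graph
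$G_i$ in Lemma~\ref{lem:link} then has at most $|G|-1-d$ vertices, and it
contains neither $v$ nor $u_i$. When $v$ is present, apply that lemma to the
random subgraph. By induction and the inequality $da^{-d}\le1/(e\log a)$,
\begin{align*}
F(G)&\le(1-\pi)F(G-v)+\pi^2t\sum_iF(G_i)\\
&\le a^{|G|-1}(1-\pi+\pi^2t\,da^{-d})\le a^{|G|}.
\end{align*}

For general weights we may assume by continuity that they are rational. For a
large common denominator $m$, replace each vertex $v$ by $m\lambda(v)$
mutually adjacent copies, and take $\pi=1-e^{-1/m}$. The resulting random
complex has the homotopy type of the flag complex of $G_\lambda$. Hence
$t^{k+1}\,\bE\,\rb_k(G_\lambda)\le a^{m|\lambda|}\le e^{2|\lambda|}$. Finally,
$t\to6e$ as $m\to\infty$.
\end{proof}

\begin{prop}\label{prop:small}
For $k\geq1$, we have $q^n_k\le5n^{5/2}3^n(6e)^{-k}$.
\end{prop}

\begin{proof}
Let a finite space $(X,\mu)$ and a point $y$ give probability $q'$ in
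Definition~\ref{defn:q}. Every bar is born at one of the $\binom n2$ distances
in the sample. So for some fixed pair of indices, with probability at least
$2q'/n^2$, there is homology in degree $k$ at the distance between that pair.
Choose two of the random points which, together with $y$, include this pair,
and fix their most favorable values. We obtain a set $S$ of at most three
points and a fixed scale $r$ with the following property: $S$ together with
$m=n-3$ random points has $\tilde H_k(\VR_r)\neq0$ with probability at least
$2q'/n^2$.

Let $G$ be the graph of pairs in $X$ at distance at most $r$, and put
$\lambda=\frac m3\mu+1_S$. The second summand makes all of $S$ present with
probability at least $(1-1/e)^3>1/4$. Independently, the first contributes
exactly $m$ points with probability bounded below by \eqref{eq:poisson}.
Lemma~\ref{lem:betti} now gives
\[
\frac{2q'}{n^2}\cdot\frac14\cdot\frac{e^{2m/3}3^{-m}}{e\sqrt m}
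\le e^{2m/3+6}(6e)^{-k-1}.
\]
The result follows because $e^6/81<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
A nested family of graphs contains at most one complement of a perfect
matching, and its flag complex is a sphere. So $N^{2k+2}_k=1$ by
Lemma~\ref{lem:link}. Proposition~\ref{prop:principal} gives
$(2k+2)q^{2k+2}_k\le2$. Since $3^{2.54}<6e$, Proposition~\ref{prop:small}
gives $nq^n_k\le2$ for $n\le2.54k$ and $k$ large. Apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Failure of tightness}\label{sec:ramsey}

In this section we prove Theorem~\ref{thm:ramsey}. Only the ordering of the
distances matters, and we never use the triangle inequality. Breaking ties
only adds complexes to each filtration, so we assume that all distances are
distinct. Call a set \emph{acyclic} if its barcodes are empty in all positive
degrees. Every set of at most three points is acyclic. Write $[a,z,b]$ when
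$ab$ is the longest side of the triangle $azb$.

\begin{lem}\label{lem:wedge}
Let $S=A\sqcup\{z\}\sqcup B$, with $[a,z,b]$ for all $a\in A$ and $b\in B$. If
$A\cup\{z\}$ and $B\cup\{z\}$ are acyclic, then so is $S$.
\end{lem}

\begin{proof}
At a fixed scale, let $K'$ be the wedge at $z$ of the complexes on
$A\cup\{z\}$ and $B\cup\{z\}$. A simplex meeting both $A$ and $B$ lies in the
closed star of $z$. So the complex on $S$ is the union of $K'$ and this star.
The star and its intersection with $K'$ are both cones, and hence the union
has the homology of $K'$.
\end{proof}

We refer to this as \emph{gluing at $z$}. Let $\Gamma_z$ be the graph on the
points other than $z$ in which $u$ and $v$ are adjacent unless $[u,z,v]$. By
repeated gluing, $z$ together with any independent set of $\Gamma_z$ is
acyclic. On the other hand,
\begin{equation}\label{eq:edge}
uv\in\Gamma_z\text{ and }d(z,v)<d(z,u)\quad\Longrightarrow\quad[z,v,u].
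\end{equation}

\begin{lem}\label{lem:greedy}
Let a graph on a nonempty set $U$ have no independent set of size $M$. For any
ordering of $U$, some vertex has at least $|U|/M-1$ later neighbors. Also,
some nonempty induced subgraph has minimum degree at least $|U|/M-1$.
\end{lem}

\begin{proof}
Repeatedly delete the first remaining vertex and its neighbors. This takes
fewer than $M$ steps, so some step deletes at least $|U|/M$ vertices. For the
second claim, order $U$ by repeatedly removing a vertex of least degree.
\end{proof}

Fix $n\geq4$ and put $M=3n^2$. We first dispose of an easy case.

\begin{lem}\label{lem:star}
If some $\Gamma_z$ has an independent set $I$ of size $M$, then every point
$y$ lies in an acyclic set of size $n$.
\end{lem}

\begin{proof}
We may assume that $y\notin I\cup\{z\}$. Choose $I'\subset I$ of size $n^2$ so
that the same side of the triangle $yzu$ is longest for all $u\in I'$. If
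$[y,z,u]$, then $I'\cup\{y\}$ is independent in $\Gamma_z$. If $[z,y,u]$, then
$d(y,u)<d(z,u)$, so $I'$ is independent in $\Gamma_y$. Finally, suppose that
$[y,u,z]$ for all $u\in I'$, and that $I'$ has no $n$ points independent in
$\Gamma_y$. By Lemma~\ref{lem:greedy} and \eqref{eq:edge}, some $v\in I'$
satisfies $[y,v,u]$ for at least $n-3$ points $u\in I'$. Any $n-3$ of these,
with $v$ and $z$, form an acyclic set, to which we glue $y$ at $v$.
\end{proof}

From now on we assume that \emph{no $\Gamma_z$ has an independent set of size
$M$}. The plan is to glue together two acyclic sets of half the required size.
Put $\delta=M^{-6}$ and $h=\lceil\log_2M\rceil$.

\begin{lem}\label{lem:dense}
Let a graph on a nonempty set $U$ have no independent set of size $M$. Then
there is $U'\subset U$ with $|U'|\geq(\delta/2)^h|U|$ and the following
property. Whenever $P,Q\subset U'$ are disjoint and have size at least
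$\delta|U'|$, some vertex of $P$ has at least $|Q|/(2M)$ neighbors in $Q$.
\end{lem}

\begin{proof}
Suppose not. We show by induction on $j\le h$ that every subset of size at
least $(\delta/2)^{h-j}|U|$ contains $2^j$ independent vertices. For $j=h$
this is a contradiction. The case $j=0$ is clear. For the inductive step, the
subset contains a pair $P,Q$ violating the property. Find $2^{j-1}\le M$
independent vertices in $P$. At least half of $Q$ is adjacent to none of them,
and we find $2^{j-1}$ more there.
\end{proof}

The next lemma supplies the point at which to glue.

\begin{lem}\label{lem:split}
Let $P$ and $Q$ be disjoint sets of size $s\geq M^8$. After possibly
interchanging them, there are $z\in P$, $A\subset P\setminus\{z\}$, and
$B\subset Q$ with
\[
|A|\geq\frac{s}{2M^5},\qquad|B|\geq\frac{s}{6M^3},
\]
such that for each $b\in B$, the relation $[a,z,b]$ fails for at most
$|A|/M^2$ points $a\in A$.
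\end{lem}

\begin{proof}
Put $D=\lceil s/M^4\rceil$ and $r=\lfloor D/(2M^3)\rfloor\geq D/(3M^3)$. Let
$t$ be least such that some point $w$ of one set has $D$ points of the other
set within distance $t$. Since the distances are distinct, no point has more
than $D$. Say $w\in Q$, and let $C\subset P$ consist of these $D$ points. An
edge of $\Gamma_w$ inside $C$ has length less than $t$. By
Lemma~\ref{lem:greedy}, there is a nonempty $C'\subset C$ in which every point
has at least $D/(2M)$ others at distance less than $t$.

At most $D^2$ pairs in $C\times Q$ are within distance $t$, and
$D^2/r\le3M^3D\le s/2$. So at least $s/2$ points $b\in Q$ have at most $r$
points of $C$ within distance $t$. For each such $b$, let $R_b$ consist of the
$r$ points of $C'$ nearest to $b$. Some $z\in C'$ lies in $R_b$ for at least
$sr/(2D)\geq s/(6M^3)$ of these points $b$; let them form $B$. Let $A$ consist
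of the other points of $C'$ at distance less than $t$ from $z$. Then
$|A|\geq D/(2M)$, so $r\le|A|/M^2$. For $b\in B$ and $a\in A\setminus R_b$, we
have $d(a,b)>d(z,b)$ and $d(a,b)>t>d(z,a)$.
\end{proof}

A gluing point must belong to both halves, so the induction has to allow two
prescribed points. Put $\Lambda=M^{10}(2/\delta)^h$.

\begin{prop}\label{prop:induct}
Let $Y$ have one or two points, let $0\le m\le n$ with $m<2^j$, and let $U$ be
disjoint from $Y$ with $|U|\geq\Lambda^{2j+|Y|}$. Then $Y\cup S$ is acyclic
for some $S\subset U$ of size $m$.
\end{prop}

\begin{proof}
We use induction on $2j+|Y|$, and we may assume that $m\geq2$. Every set to
which we apply the inductive hypothesis will contain at least a $1/\Lambda$
fraction of the original $U$. After Step 1, this holds because each such set
has at least $|U'|/M^7$ points, with $U'$ as defined there.

\emph{Step 1: preparation.} If $Y=\{y_1,y_2\}$, pass to a quarter of $U$ and
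relabel so that one of the following holds for all $u\in U$: either
$[y_1,y_2,u]$, or
\begin{equation}\label{eq:between}
[y_1,u,y_2]\quad\text{and}\quad d(y_1,u)<d(y_2,u).
\end{equation}
In the first case, apply induction to $\{y_2\}$ and glue $y_1$ at $y_2$. So we
assume \eqref{eq:between}. If $|Y|=1$, call its point $y_1$. In both cases the
restriction $\Gamma$ of $\Gamma_{y_1}$ to $U$ is contained in $\Gamma_y$ for
every $y\in Y$. Below, neighbors are taken in $\Gamma$. Let $U'$ be given by
Lemma~\ref{lem:dense}, and put $s=\lfloor|U'|/4\rfloor\geq|U'|/5\geq M^8$.

Say that $y$ \emph{prefers} $P$ to $Q$ if every point of $P$ is nearer to $y$
than every point of $Q$. There are disjoint $P,Q\subset U'$ of size $s$ such
that each $y\in Y$ prefers one to the other. To find them, split $4s$ points
into a nearer and a farther half as seen from $y_1$. If $|Y|=1$, take any $s$
points from each half. Otherwise compare the $s$th smallest distances to $y_2$
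in the two halves. From the half where this is smaller take the $s$ points
nearest to $y_2$, and from the other take the $s$ farthest.

Suppose that $|Y|=2$ and both points prefer the same set, say $P$. Some
$v\in P$ has at least $s/(2M)$ neighbors $u\in Q$, and these satisfy
$[y_i,v,u]$ by \eqref{eq:edge}. Apply induction to $\{v\}$ and these
neighbors, with $m-1$ in place of $m$. Then glue on $Y\cup\{v\}$ at $v$.

In the remaining case, take $z,A,B$ from Lemma~\ref{lem:split}. Both $|A|$ and
$|B|/2$ are at least $\delta|U'|$. At most one point $y_P\in Y$ prefers $P$,
and at most one point $y_Q\in Y$ prefers $Q$. If one of them does not exist,
statements about it are to be ignored.

\emph{Step 2: placing $y_P$.} Let $B_1$ consist of the points of $B$ with at
least $|A|/(2M)$ neighbors in $A$. By the choice of $U'$, we have
$|B_1|\geq|B|/2$. Each $b\in B_1$ has a neighbor $a\in A$ with $[a,z,b]$, so
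$d(z,b)<d(a,b)<d(y_P,b)$ by \eqref{eq:edge}. Also $d(y_P,z)<d(y_P,b)$. Hence
\begin{equation}\label{eq:yP}
[y_P,z,b]\qquad\text{for all }b\in B_1 .
\end{equation}

\emph{Step 3: placing $y_Q$.} If there is no $y_Q$, put $A_1=A$, $B_2=B_1$,
and $Y_B=\{z\}$. Otherwise order $B_1$ by distance from $y_Q$. Choose
$v\in B_1$ whose set $B_2$ of later neighbors in $B_1$ has size at least
$|B_1|/M-1$. Let $A_1$ consist of the neighbors $a\in A$ of $v$ that satisfy
$[a,z,v]$. By \eqref{eq:edge},
\begin{equation}\label{eq:v}
[y_Q,v,u]\qquad\text{for all }u\in A_1\cup B_2 .
\end{equation}
If $[y_Q,v,z]$ holds as well, put $Y_B=\{z,v\}$. If not, put $Y_B=\{z,y_Q\}$.
In this last case $d(y_Q,z)<d(v,z)$, because $d(y_Q,v)<d(y_Q,z)$. For
$a\in A_1$, both $d(v,z)$ and $d(z,a)$ are less than $d(v,a)$, which is less
than $d(y_Q,a)$. So in this case
\begin{equation}\label{eq:yQ}
[a,z,y_Q]\qquad\text{for all }a\in A_1 .
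\end{equation}

\emph{Step 4: gluing.} Put $m_B=\lceil(m-1)/2\rceil\geq1$ and $m_A=m-1-m_B$.
Both are less than $2^{j-1}$. By induction there is an acyclic set $T_B$ with
$Y_B\subset T_B\subset Y_B\cup B_2$ and $|T_B\cap B|=m_B$. Let $A_2$ consist
of the $a\in A_1$ such that $[a,z,b]$ for all $b\in T_B\cap B$. Then
\[
|A_2|\geq\frac{|A|}{2M}-\frac{n|A|}{M^2}\geq\frac{|A|}{4M}.
\]
By induction there is an acyclic set $T_A$ consisting of $z$, $y_P$, and $m_A$
points of $A_2$. The definition of $A_2$, together with \eqref{eq:between},
\eqref{eq:yP}, and \eqref{eq:yQ}, allows us to glue $T_A$ and $T_B$ at $z$.
This finishes the proof unless $Y_B=\{z,v\}$. In that case $[y_Q,v,u]$ holds
for every $u\neq v$ in $T_A\cup T_B$, by \eqref{eq:between}, \eqref{eq:v}, and
the choice of $Y_B$. So we can glue on $y_Q$ at $v$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ramsey} and~\ref{thm:large}(1)]
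If Lemma~\ref{lem:star} does not apply, use Proposition~\ref{prop:induct} with
$Y=\{y\}$, $m=n-1$, and $j=\lceil\log_2n\rceil$. Since
$\log\Lambda=O(\log^2n)$, it suffices to have
$T=\Lambda^{2j+1}=\exp(O(\log^3n))$ points besides $y$. This proves
Theorem~\ref{thm:ramsey}.

Now let $X$ and $y$ be as in Definition~\ref{defn:q}, and draw $T$ independent
points. Counted with repetition and together with $y$, they form a
pseudometric space. So some $n-1$ of them form an acyclic set with $y$. Each
of the $\binom T{n-1}$ choices has the same probability of doing so, and this
probability is therefore at least $T^{-n}$. Hence $1-q^n_k\geq T^{-n}$ for all
$k\geq1$.
\end{proof}

\section{Asymptotic tightness}\label{sec:tree}

The obvious source of homology in degree $k$ is a join of $k+1$ discrete sets.
It requires on the order of $k\log k$ sample points, because a factor that
receives just one point makes the complex a cone. We avoid the logarithm by
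arranging the factors along trees, so that a defective branch can be bypassed.

\begin{prop}\label{prop:tree}
There are $c,n_0>0$ such that for $k\geq1$ and $n\geq\max\{8k,n_0\}$, some
finite metric measure space satisfies
\[
\Pr\bigl(\PH_k(x_1,\dots,x_n)=\emptyset\bigr)\le\exp(-cn/\log^2(k+2)).
\]
\end{prop}

\begin{proof}
We regard a graph as a metric space, with distance $1$ between adjacent
vertices and $2$ between other distinct vertices. Then $\VR_1$ is the flag
complex. If $k$ is bounded, use the complement of a perfect matching on $2k+2$
vertices, with the uniform measure. The sample misses a vertex with
probability at most $(2k+2)e^{-n/(2k+2)}$. So we may assume that $k$ is large.

\emph{The graph.} Choose $H$ with $1000\le1.2k/2^H<2000$, and take
$R=\lceil1.2k/2^H\rceil$ complete binary trees of height $H$, with leaves at
height $0$. They have $\ell=R2^H$ leaves in all, and
\[
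\ell\le1.202k,\qquad 0.83\ell\le k+1\le0.84\ell .
\]
Put $\theta=10^{-4}n/(\ell(H+1))$. Each node of the forest owns some weighted
vertices, as follows.
\begin{enumerate}
\item A leaf owns $m$ \emph{basic} vertices of weight $5/m$. Here $m$ is fixed
so that fewer than two of them are present with probability less than $0.041$.
This is possible because $6e^{-5}<0.041$.
\item Every other node owns one basic vertex of weight $3/2$.
\item Every node of height $h\geq0$ also owns two \emph{spare} vertices, each
of weight $100\theta2^h$.
\end{enumerate}
Two vertices are adjacent when their owners are distinct and neither is an
ancestor of the other. The total weight is at most $6.5\ell+0.02n\le n$. We
add an isolated vertex to bring it to exactly $n$, which has no effect on
homology in degree $k$. Call the result $(G,\lambda)$.

\emph{Homology from cuts.} Call a node \emph{split} if one of its own vertices
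is present, and at least two vertices owned by it or its descendants are
present. The complex on the present vertices of a node and its descendants is
the join of the complexes of its children, together with its own vertices as
isolated points. For a split node this complex is disconnected. A \emph{cut}
is a set of nodes meeting every path from a root to a leaf exactly once.
Adding isolated points destroys no homology in nonnegative degrees. So, by
\eqref{eq:join} and induction up the trees, a cut of $j$ split nodes forces
$\rb_{j-1}(G_\lambda)\ne0$. We look for such a cut with $j=k+1$.

\emph{Counting defects.} Call a node \emph{live} if it is split or has two
live children, and \emph{dead} otherwise. Making more vertices present never
turns a live node dead. Let $u_h$ be the probability that a node of height $h$
is dead, and let $v_h$ be this probability when all spare vertices are
ignored. A dead node with $h\geq1$ has a dead child. Moreover, either its
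basic vertex is absent or no vertex below it is present. Thus
\[
v_0<0.041,\qquad v_h\le2e^{-3/2}v_{h-1}+e^{-5\cdot2^h},
\]
which gives $\sum v_h<0.0743$. A dead node also lacks one of its own spare
vertices, so
\[
u_h\le v_h\min\{1,2e^{-100\theta2^h}\}\le2^{1/100}v_he^{-\theta2^h}.
\]
Hence $\sum_hu_he^{\theta2^h}<0.075$.

Let $Z_h$ be the number of dead nodes of height $h$, and put $Z=\sum2^hZ_h$.
Each $Z_h$ is binomial with parameters $\ell2^{-h}$ and $u_h$. Using
$e^x-1\le xe^x$, we get
\[
\bE\exp(\theta2^hZ_h)\le\exp\bigl(\theta\ell\,u_he^{\theta2^h}\bigr).
\]
H\"older's inequality gives
$\bE\exp(\theta Z/(H+1))\le\exp(0.075\,\theta\ell/(H+1))$, and so
\[
\Pr(Z\geq0.08\ell)\le\exp(-0.005\,\theta\ell/(H+1)).
\]
Let $W$ count the nodes of height $1$ with none of their own vertices present.
It is binomial with parameters $\ell/2$ and $e^{-3/2-400\theta}$. In the same
way, $\bE e^{\theta W}\le e^{0.112\theta\ell}$, so
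$\Pr(W\geq0.12\ell)\le e^{-0.008\theta\ell}$. Finally, the probability that
some root is dead is at most $2Re^{-100\theta\ell/R}$, where $R\le2000$. Thus,
for an absolute constant $c'>0$, outside an event of probability
$\exp(-c'n/(H+1)^2)$ all roots are live, $Z<0.08\ell$, and $W<0.12\ell$.

\emph{Choosing the cut.} Assume these three conditions. Start from the roots,
and replace a node by its children whenever both are live. We end with a cut
of live nodes, none of which has two live children. So all of them are split.
Each node of this cut that is not a leaf has a dead child, which accounts for
half of the leaves below it. Therefore all but at most $2Z<0.16\ell$ leaves
belong to the cut, and its size lies between $0.84\ell$ and $\ell$.

At least $(0.5-0.12-0.16)\ell=0.22\ell$ nodes of height $1$ have a vertex of
their own present and both children in the cut. These nodes are split.
Exchanging the two children of one of them for their parent shortens the cut
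by one. So every integer between $0.78\ell$ and $0.84\ell$ is the size of a
cut of split nodes. In particular $k+1$ is, and $\rb_k(G_\lambda)\neq0$.

Give $G$ the measure $\lambda/n$ and condition on the Poisson sample having
exactly $n$ points. By \eqref{eq:poisson}, this multiplies the probability of
failure by at most $e\sqrt n$. Since $H+1=O(\log(k+2))$ and $k\le n$, the
proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(2)]
In Proposition~\ref{prop:tree}, take $y$ to be the most favorable value of
$x_n$. The consequences for $L^n_k$ follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
These spaces also show that the second term in Theorem~\ref{thm:main} is
essentially sharp at every $\epsilon\in[0,1]$. Modify the metric and adjoin
the point $o$ as in Section~\ref{sec:main}. For $k\geq1$ and
$n\geq\max\{8k,n_0\}$, the barcode distributions of $\mu$ and
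$(1-\epsilon)\mu+\epsilon\delta_o$ are then at Prohorov distance at least
\[
\bigl(1-e^{-cn/\log^2(k+2)}\bigr)\bigl(1-(1-\epsilon)^n\bigr).
\]
\end{rem}

\end{document}
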